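\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\op}{{\rm OP}}
\newcommand{\cay}{{\rm Cay}}
\newcommand{\id}{{\rm id}}
\newcommand{\la}{\lambda}
\newcommand{\md}[1]{\,({\rm mod}\ #1)}
\newcommand{\proof}{\noindent{\bf Proof}\quad}
\newcommand{\qed}{\hfill$\square$\par\vspace{0.3cm}}

\title{\bf A short proof for the Oberwolfach Problem of order $2p$ with $p\equiv 5\md 8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alspach, Bryant, Horsley, Maenhaut and Scharaschkin solved the Oberwolfach Problem for all $2$-regular graphs of order $2p$, where $p$ is a prime and $p\equiv 5\md 8$. A simpler proof of their theorem is given. It needs no character sum estimate and no search through primes, and the $2$-factorisations of circulant graphs that it uses are built directly from nine small decompositions.
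\end{abstract}

\section{Introduction}

A {\em factorisation of a graph $X$ into $F$} is a partition of the edges of $X$ into spanning subgraphs isomorphic to $F$. For a $2$-regular graph $F$ of order $n$, Ringel's {\em Oberwolfach Problem} $\op(F)$ is to find a factorisation into $F$ of $K_n$ when $n$ is odd, and of $K_n-I$ when $n$ is even. Here $I$ is a perfect matching.

The problem has been settled for orders up to $100$, largely by computer (see \cite{Dez,Mes}), and Glock, Joos, Kim, K\"uhn and Osthus \cite{Glo} have settled it for all orders beyond an unspecified bound. A recent account is in the introduction of \cite{BDL}. Bryant and Scharaschkin \cite{BS} gave the first complete solutions for infinitely many orders, among them the orders $2p$ with $p\equiv 5\md{24}$ prime. Alspach, Bryant, Horsley, Maenhaut and Scharaschkin \cite{ABHMS} extended this to all primes $p\equiv 5\md 8$, and it is their result that we reprove (see Theorem \ref{main}).

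The argument in \cite{ABHMS}, which is the only one we know of, has two steps. First, $K_{2p}-I$ is factorised into the circulant graph with connection set $\pm\{1,2,3,4\}$. This needs four consecutive residues in distinct cosets of the fourth powers modulo $p$. They are obtained from a consequence of Weil's character sum bound when $p>8\times 10^6$, and from a computer search for the smaller primes. Second, the circulant is factorised into $F$, with some exceptions that need separate treatment. This step is quoted from \cite{BS}.

We keep these two steps and give a short proof of each. In Section \ref{complete}, a fixed list of twenty arithmetic progressions replaces both Weil's bound and the search. In Section \ref{circulant} we factorise the circulant by joining decompositions of short strips, a method used in \cite{ABHMS,BD,BS}. We allow each strip to permute three of the four factors. One strip that can realise every permutation then corrects all the others, and so very few decompositions have to be listed.

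Two published results are used, both in Section \ref{oberwolfach}. Kirkman triple systems \cite{RW} deal with at most one graph $F$ of each order. As in \cite{ABHMS}, the single order $26$ is taken from the computation in \cite{Dez}. Everything else is proved here and can be checked by hand.

\section{Factorising $K_{2p}-I$ into circulant graphs}\label{complete}

For $n\geq 9$, let $X_n$ denote the circulant graph $\cay(\Z_n\,;\pm\{1,2,3,4\})$. Its vertex set is $\Z_n$, and two vertices are adjacent when their difference lies in $\pm\{1,2,3,4\}$.

Let $p\equiv 5\md 8$ be prime. The multiplicative group $\Z_p^*$ is cyclic of order $4\md 8$, and $2$ is not a square in it. Hence there is a homomorphism $\la:\Z_p^*\to\Z_4$ with
$$\la(2)=1\quad\mbox{and}\quad\la(-1)=2.$$
Its kernel $Q$ is the group of fourth powers. Call four elements of $\Z_p^*$ a {\em transversal} if $\la$ takes four different values on them. For example, $\pm\{1,2\}$ is a transversal.

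\begin{lemma}\label{progression}
If $p\equiv 5\md 8$ is prime and $p\neq 13$, then there is a transversal of the form $x,x+1,x+2,x+3$.
\end{lemma}

\proof
For $p=5$ take $x=1$. Now let $p\geq 29$ and suppose that there is no such $x$. Then no four-term arithmetic progression is a transversal, since we could divide it by its common difference.

Write $\la_q$ for $\la(q)$. Each row of the following table gives a progression, the values of $\la$ on it, and what follows from these values not being distinct. The values are read off from prime factorisations, using the deductions already made. No prime factor exceeds $19$, so every term is nonzero modulo $p$. The first four rows are unconditional. They leave four possibilities for $(\la_3,\la_5)$, and each leads to a contradiction.

{\small
$$
\begin{array}{|c|l|l|l|}
\hline
(\la_3,\la_5)&\mbox{progression}&\mbox{values of }\la&\mbox{consequence}\\
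\hline
\mbox{any}&-3,-1,1,3&2+\la_3,2,0,\la_3&\la_3\in\{0,2\}\\
&-1,2,5,8&2,1,\la_5,3&\la_5\neq 0\\
&-4,-1,2,5&0,2,1,\la_5&\la_5\in\{1,2\}\\
&-2,1,4,7&3,0,2,\la_7&\la_7\neq 1\\
\hline
(2,1)&-9,-2,5,12&2,3,1,0&\mbox{contradiction}\\
\hline
(2,2)&-32,-15,2,19&3,2,1,\la_{19}&\la_{19}\neq 0\\
&-2,5,12,19&3,2,0,\la_{19}&\la_{19}\neq 1\\
&-8,1,10,19&1,0,3,\la_{19}&\la_{19}=3\\
&-12,19,50,81&2,3,1,0&\mbox{contradiction}\\
\hline
(0,2)&-2,15,32,49&3,2,1,2\la_7&\la_7=3\\
&2,5,8,11&1,2,3,\la_{11}&\la_{11}\neq 0\\
&-1,3,7,11&2,0,3,\la_{11}&\la_{11}\neq 1\\
&6,11,16,21&1,\la_{11},0,3&\la_{11}=3\\
&-1,16,33,50&2,0,3,1&\mbox{contradiction}\\
\hline
(0,1)&-9,2,13,24&2,1,\la_{13},3&\la_{13}\neq 0\\
&-15,-1,13,27&3,2,\la_{13},0&\la_{13}\neq 1\\
&3,8,13,18&0,3,\la_{13},1&\la_{13}=3\\
&-3,5,13,21&2,1,3,\la_7&\la_7\neq 0\\
&6,7,8,9&1,\la_7,3,0&\la_7=3\\
&12,13,14,15&2,3,0,1&\mbox{contradiction}\\
\hline
\end{array}
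$$
}
\qed

The passage from Lemma \ref{progression} to a factorisation is the construction of \cite{ABHMS}, written here without dihedral groups.

\begin{theorem}\label{intocirc}
If $p\equiv 5\md 8$ is prime and $p\neq 13$, then $K_{2p}-I$ has a factorisation into $X_{2p}$.
\end{theorem}

\proof
Take vertices $u_i,v_i$ for $i\in\Z_p$, let $I$ consist of the edges $u_iv_i$, and let $x$ be given by Lemma \ref{progression}. For $h\in Q$, let $Y_h$ have the edges
$$u_iu_j\mbox{ and }v_iv_j\mbox{ with }j-i\in\pm\{h,2h\},\qquad u_iv_j\mbox{ with }j-i\in h\{x,x+1,x+2,x+3\}.$$
Both $\pm\{1,2\}$ and $\{x,x+1,x+2,x+3\}$ are transversals, so each edge of $K_{2p}-I$ lies in exactly one $Y_h$. The map $2k\mapsto u_{hk}$, $2k+1\mapsto v_{h(x+k+2)}$ is an isomorphism from $X_{2p}$ to $Y_h$.
\qed

\section{2-factorisations of the circulant graphs}\label{circulant}

For $m\geq 3$, let $J_m$ be the graph on $\{0,1,\ldots,m+3\}$ obtained by taking the edges $\{i,i+d\}$ with $0\leq i<m$ and $1\leq d\leq 4$, and then replacing $\{1,3\}$ by $\{m+1,m+3\}$. Let $F$ be a $2$-regular graph of order $m$ and let $\sigma$ be a permutation of $\{0,1,2\}$. A {\em decomposition $J_m\mapsto F$ with permutation $\sigma$} is a partition of the edges of $J_m$ into four copies $H_0,H_1,H_2,H_*$ of $F$ such that
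\begin{itemize}
\item[(1)] $V(H_i)=(\{0,1,\ldots,m-1\}\setminus\{i\})\cup\{m+\sigma(i)\}$ for $i=0,1,2$, and
\item[(2)] $V(H_*)=\{2,3,\ldots,m+3\}\setminus\{3,m+2\}$.
\end{itemize}
Let $\Sigma(F)$ be the set of permutations that occur in this way, and call $F$ {\em flexible} if all six occur. We write $F\cup F'$ for a vertex-disjoint union and $kF$ for $k$ disjoint copies of $F$.

\begin{lemma}\label{close}
If $F$ has order $n\geq 9$ and $\id\in\Sigma(F)$, then $X_n$ has a factorisation into $F$.
\end{lemma}

\proof
Reduction modulo $n$ maps the edges of $J_n$ bijectively to those of $X_n$. When $\sigma=\id$, it also maps each of the vertex sets in (1) and (2) bijectively to $\Z_n$.
\qed

\begin{lemma}\label{sum}
If $\sigma\in\Sigma(F)$ and $\tau\in\Sigma(F')$, then $\tau\sigma\in\Sigma(F\cup F')$. In particular, if $F$ is flexible and $\Sigma(F')$ is nonempty, then $F\cup F'$ is flexible.
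\end{lemma}

\proof
Let $F$ and $F'$ have orders $r$ and $s$. The graph $J_{r+s}$ is the edge-disjoint union of $J_r$ and the translate of $J_s$ by $r$. Let $H_0,H_1,H_2,H_*$ be the given decomposition of the former, and $H'_0,H'_1,H'_2,H'_*$ the translated decomposition of the latter. By (1) and (2), the unions $H_i\cup H'_{\sigma(i)}$ and $H_*\cup H'_*$ are vertex-disjoint unions, and they have the vertex sets required for the permutation $i\mapsto\tau(\sigma(i))$.
\qed

Suppose that $i\neq j$ and that $m+\sigma(i)$ has the same neighbours in $H_i$ as $m+\sigma(j)$ has in $H_j$. We call these two vertices {\em twins}, and the remaining vertex of $\{m,m+1,m+2\}$ {\em single}. Exchanging the twins between $H_i$ and $H_j$ gives another decomposition, in which $\sigma(i)$ and $\sigma(j)$ are interchanged.

\begin{lemma}\label{small}
Let $\rho$ be the permutation $i\mapsto i+1\md 3$.
\begin{itemize}
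\item[{\rm (a)}] $\Sigma(F)$ is nonempty when $F$ is $C_3$, $C_5$, $C_4\cup C_5$ or $2C_3\cup 3C_4$.
\item[{\rm (b)}] The graphs $2C_4$, $2C_5$ and $C_4\cup 2C_5$ are flexible.
\item[{\rm (c)}] $\id\in\Sigma(aC_3\cup C_5)$ for every $a\geq 1$.
\end{itemize}
\end{lemma}

\proof
The table lists eight decompositions.

\begin{center}
\footnotesize
\setlength{\tabcolsep}{4pt}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|l|l|l|l|}
\hline
$F$&$\sigma$&$H_0$&$H_1$&$H_2$&$H_*$\\
\hline
$C_3$&$\rho^2$&(1,2,5)&(0,2,3)&(0,1,4)&(2,4,6)\\
\hline
$C_5$&$\id$&(1,2,4,3,5)&(0,2,3,6,4)&(0,1,4,7,3)&(2,5,4,8,6)\\
&$\rho$&(1,2,3,6,4)&(0,2,4,7,3)&(0,1,5,3,4)&(2,5,4,8,6)\\
\hline
$2C_4$&$\id$&(1,2,3,4)(5,6,7,8)&(0,2,5,3)(4,6,9,7)&(0,1,5,4)(3,6,10,7)&(2,4,8,6)(5,7,11,9)\\
&$\rho$&(1,2,3,5)(4,6,9,7)&(0,2,5,4)(3,6,10,7)&(0,1,4,3)(5,6,7,8)&(2,4,8,6)(5,7,11,9)\\
&$\rho^2$&(1,2,5,4)(3,6,10,7)&(0,2,3,4)(5,6,7,8)&(0,1,5,3)(4,6,9,7)&(2,4,8,6)(5,7,11,9)\\
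\hline
$C_3\cup C_5$&$\rho$&(3,4,7)(1,2,6,9,5)&(0,2,3)(4,5,7,10,6)&(0,1,4)(3,5,8,7,6)&(7,9,11)(2,4,8,6,5)\\
\hline
$C_4\cup C_5$&$\rho^2$&(1,2,6,5)(3,4,8,11,7)&(5,8,7,9)(0,2,3,6,4)&(6,7,10,8)(0,1,4,5,3)&(2,4,7,5)(6,9,8,12,10)\\
\hline
\end{tabular}
\end{center}

\noindent
A ninth, for $F=2C_3\cup 3C_4$ and $\sigma=\id$, completes the proof of (a):
\begin{align*}
H_0&=(1,2,6,5)\,(3,4,7)\,(8,11,12)\,(9,10,14,13)\,(15,16,17,18),\\
H_1&=(0,2,3)\,(4,6,10,8)\,(5,7,11,9)\,(12,13,15)\,(14,16,19,17),\\
H_2&=(0,1,4)\,(3,5,8,6)\,(7,9,12,10)\,(11,14,15)\,(13,16,20,17),\\
H_*&=(2,4,5)\,(6,7,8,9)\,(10,11,13)\,(12,14,18,16)\,(15,17,21,19).
\end{align*}

In the rows for $C_5$, $2C_4$ and $C_4\cup C_5$, the vertices $m+1$ and $m+2$ are twins. Hence $2C_4$ is flexible, and $\Sigma(C_5)$ contains all four permutations that do not send $1$ to $0$. Now let $F$ be $C_5$ or $C_4\cup C_5$, and let $\tau$ be any permutation. By exchanging twins if necessary, we can choose $\sigma\in\Sigma(F)$ with $\sigma(\tau^{-1}(0))\neq 1$. Then $\tau\sigma^{-1}\in\Sigma(C_5)$, so $\tau\in\Sigma(F\cup C_5)$ by Lemma \ref{sum}. This proves (b).

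The set $\Sigma(C_3\cup C_5)$ contains $\rho$ by the table, and it contains $\rho^2$ and $\id$ by Lemma \ref{sum} applied to the first three rows. Since $\rho^2\in\Sigma(C_3)$, all three powers of $\rho$ remain available each time a triangle is added. This proves (c).
\qed

All longer cycles are grown from the two decompositions $J_5\mapsto C_5$.

\begin{lemma}\label{long}
For each $m\geq 5$, the graphs $C_{m+1}$ and $C_4\cup C_{m+1}$ are flexible.
\end{lemma}

\proof
The {\em tail} of $J_m$ consists of the eleven edges that meet $\{m,m+1,m+2,m+3\}$. We write paths as strings of digits, the digit ${\tt k}$ standing for the vertex $m-4+k$. A decomposition $J_m\mapsto C_m$ has {\em type} A, B, C or D if it divides the tail into the five paths to the left of the arrows in the corresponding row below. The first two paths lie in $H_*$, and the other three lie in $H_0,H_1,H_2$ in some order. In every type the vertex ${\tt 5}=m+1$ has a twin, and exchanging the twins preserves the type.

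{\small
$$
\begin{array}{|c|ll|l|l|l|c|}
\hline
\mbox{type}&\multicolumn{2}{c|}{H_*}&\mbox{single}&\mbox{vertex }{\tt 5}&\mbox{its twin}&\mbox{new type}\\
\hline
{\rm A}&{\tt 143}\to{\tt 153}&{\tt 1573}\to{\tt 14863}&{\tt 042}\to{\tt 0452}&{\tt 253}\to{\tt 2473}&{\tt 263}\to{\tt 2643}&{\rm B}\\
{\rm B}&{\tt 042}\to{\tt 04862}&{\tt 2573}\to{\tt 253}&{\tt 263}\to{\tt 2473}&{\tt 153}\to{\tt 1543}&{\tt 143}\to{\tt 1463}&{\rm C}\\
{\rm C}&{\tt 142}\to{\tt 14862}&{\tt 1573}\to{\tt 153}&{\tt 043}\to{\tt 0463}&{\tt 253}\to{\tt 2543}&{\tt 263}\to{\tt 2473}&{\rm D}\\
{\rm D}&{\tt 042}\to{\tt 04862}&{\tt 1573}\to{\tt 153}&{\tt 143}\to{\tt 1463}&{\tt 253}\to{\tt 2543}&{\tt 263}\to{\tt 2473}&{\rm D}\\
\hline
\end{array}
$$
}

Make the five replacements in the appropriate row. They preserve the ends of the paths and lengthen each of the four cycles by one. Their net effect is to delete the edge ${\tt 57}$ and to add ${\tt 45},{\tt 46},{\tt 47},{\tt 48},{\tt 68}$, which turns $J_m$ into $J_{m+1}$. The new paths have internal vertices ${\tt 4},{\tt 5},{\tt 6},{\tt 8}$ in $H_*$, and ${\tt 4}$ together with one of ${\tt 5},{\tt 6},{\tt 7}$ in each other cycle. So the result is a decomposition $J_{m+1}\mapsto C_{m+1}$. Its tail is found by discarding the edges ${\tt 04},{\tt 14},{\tt 24},{\tt 34}$ from the new paths and lowering every digit by one. This shows that it has the type in the last column, and that if $m+1$ was in $H_j$, where $j\in\{0,1,2\}$, then the new single vertex is in $H_j$.

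We claim that for each $m\geq 5$ there are three decompositions $J_m\mapsto C_m$ of a common type, with $m+1$ in $H_0$, $H_1$ and $H_2$ respectively. For $m=5$, the two decompositions in Lemma \ref{small} have type A, and we get the third by exchanging the twins in the first. Given the claim for $m$, the replacements yield three decompositions $J_{m+1}\mapsto C_{m+1}$ of a common type, with the single vertex in $H_0$, $H_1$ and $H_2$ respectively. Exchanging twins now gives all six permutations within this type. This proves the claim for $m+1$, and shows that $C_{m+1}$ is flexible.

For $C_4\cup C_{m+1}$, start again from the three decompositions $J_m\mapsto C_m$ in the claim, and write $k'$ for $m+k$. The three tail paths outside $H_*$ have a common end $g$, namely ${\tt 2}$ in type A and ${\tt 3}$ in the other types. Thus the edges in the first column below lie one in each of the four cycles, the last being in $H_*$. Replace each by the path shown, and add the $4$-cycle shown to the same graph.
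$$
\begin{array}{|c|c|c|}
\hline
\mbox{edge}&\mbox{path}&\mbox{$4$-cycle}\\
\hline
\{g,0'\}&g,2',0'&(1',3',7',4')\\
\{g,1'\}&g,0',1'&(2',3',4',5')\\
\{g,2'\}&g,1',2'&(0',3',6',4')\\
\{1',3'\}&1',5',3'&(2',4',8',6')\\
\hline
\end{array}
$$
These paths and $4$-cycles use, once each, the three deleted edges at $g$, the edges $\{i',j'\}$ with $0\leq i\leq 4$ and $i<j\leq i+4$, and the edge $\{6',8'\}$. The vertex sets satisfy (1) and (2), so we have three decompositions $J_{m+5}\mapsto C_4\cup C_{m+1}$. In each, $6'$ and $7'$ are twins, and the single vertex $5'$ lies in the one of $H_0,H_1,H_2$ that contained $m+1$ at the start. Exchanging twins again gives all six permutations.
\qed

We can now prove the case of Bryant and Scharaschkin's result \cite{BS} that is needed here.

\begin{theorem}\label{circintoF}
Let $n\geq 10$, where $n\equiv 2\md 4$ and $3\nmid n$. If $F$ is a $2$-regular graph of order $n$ that is not of the form $aC_3\cup C_4$, then $X_n$ has a factorisation into $F$.
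\end{theorem}

\proof
By Lemma \ref{close}, it is enough to show that $\id\in\Sigma(F)$. By Lemmas \ref{small} and \ref{long}, $\Sigma$ is nonempty for $2C_4$ and for every cycle other than $C_4$. So Lemma \ref{sum} shows that $F$ is flexible whenever it has a flexible subgraph $G$ that omits an even number of its $4$-cycles.

Let $a$, $b$ and $c$ be the numbers of $3$-, $4$- and $5$-cycles in $F$. Such a $G$ exists in each of the following cases.
\begin{itemize}
\item If $F$ has a cycle of length $m\geq 6$, take $C_m$ or $C_4\cup C_m$ according as $b$ is even or odd.
\item If $c\geq 2$, take $2C_5$ or $C_4\cup 2C_5$ in the same way.
\item If $b\geq 2$ is even, take $2C_4$.
\item If $b\geq 3$ is odd and $c=1$, take $2C_4\cup(C_4\cup C_5)$.
\item If $b\geq 3$ is odd and $F=aC_3\cup bC_4$, then $b\geq 5$ because $3\nmid n$, and $a\geq 2$ because $n\equiv 2\md 4$. Take $2C_4\cup(2C_3\cup 3C_4)$.
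\end{itemize}
Otherwise $F=aC_3\cup bC_4\cup cC_5$ with $b,c\leq 1$. Here $b\neq c$ because $3\nmid n$, and $(b,c)=(1,0)$ is excluded by hypothesis. Hence $F=aC_3\cup C_5$ with $a\geq 1$, and Lemma \ref{small}(c) applies.
\qed

\section{The Oberwolfach Problem of order $2p$}\label{oberwolfach}

The two published results that we use are the following.

\begin{lemma}\label{kts}{\rm (\cite{RW})}
If $v\equiv 3\md 6$, then $K_v$ has a factorisation into $\frac v3C_3$.
\end{lemma}

\begin{lemma}\label{order26}{\rm (\cite{Dez})}
If $F$ is a $2$-regular graph of order $26$, then $\op(F)$ has a solution.
\end{lemma}

Order $26$ has to be set apart because $K_{26}-I$ has no factorisation into $X_{26}$, as is shown in \cite{ABHMS}.

\begin{theorem}\label{main}
Let $p$ be a prime with $p\equiv 5\md 8$, and let $F$ be any $2$-regular graph of order $2p$. Then $\op(F)$ has a solution.
\end{theorem}

\proof
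By Lemma \ref{order26} we may assume that $p\neq 13$. If $F$ is not of the form $aC_3\cup C_4$, factorise $K_{2p}-I$ into $X_{2p}$ by Theorem \ref{intocirc}, and factorise each copy of $X_{2p}$ into $F$ by Theorem \ref{circintoF}.

If $F=aC_3\cup C_4$, we use the standard device of doubling a point. Here $2p-1\equiv 3\md 6$, so Lemma \ref{kts} gives a factorisation of $K_{2p-1}$ into $(a+1)C_3$. Choose a vertex $w$, add a new vertex $w'$, and in each factor replace the triangle $(w,x,y)$ by the $4$-cycle $(w,x,w',y)$. The factors become edge-disjoint copies of $F$. The edges of $K_{2p}$ left unused are $ww'$ and the deleted edges $xy$, and these form a perfect matching.
\qed

\end{document}
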